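\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lm}{\lambda}
\newcommand{\bt}{\beta}
\newcommand{\Dl}{\Delta}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\stab}{\operatorname{stab}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Uniformization of cromulent surfaces by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a compact Riemann surface of genus two.  It can be presented
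as a double cover of the Riemann sphere $\C_\infty$, and also as a
quotient of the open unit disc $\Dl$ by a Fuchsian group.  While studying
a surface embedded in $S^3$, Strickland~\cite{St} singled out a class of
symmetric surfaces for which both presentations have a normal form with
one real parameter.  This note gives a short proof of that
classification, with every calculation done by hand.  We begin with the
terminology of~\cite{St}.  All Riemann surfaces are connected.

\begin{definition}
 Put
 \[ G=\ip{\lm,\mu,\nu \mid
      \lm^4=\mu^2=\nu^2=(\mu\nu)^2=(\lm\mu)^2=(\lm\nu)^2=1}
 \]
 and $D_8=\ip{\lm,\mu}$.  Thus $G=D_8\times\ip{\mu\nu}$ has order $16$,
 and its centre is $\ip{\lm^2,\mu\nu}$.  The $G$-set $V^*$ has elements
 $0,\dotsc,13$, with
 \begin{align*}
  \lm &\mapsto (2\;3\;4\;5)(6\;7\;8\;9)(10\;11)(12\;13) \\
  \mu &\mapsto (0\;1)(3\;5)(6\;9)(7\;8)(10\;12)(11\;13) \\
  \nu &\mapsto (3\;5)(6\;9)(7\;8).
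 \end{align*}
\end{definition}

\begin{definition}\label{defn-cromulent}
 Suppose that $G$ acts on a compact Riemann surface $X$.  Let $V$ be the
 set of points fixed by some nontrivial element of $D_8$, and let $X'$ be
 the set of points with trivial stabiliser in $G$.  We call $X$
 \emph{precromulent} if it has genus two and
 \begin{itemize}
  \item[(a)] $\lm$ and $\mu$ are conformal, while $\nu$ is anticonformal;
  \item[(b)] there is an equivariant bijection $V^*\to V$.
 \end{itemize}
 Such a bijection $j\mapsto v_j$ is a \emph{labelling}.  It is
 \emph{cromulent} if in addition
 \begin{itemize}
  \item[(c)] the derivative of $\lm$ at $v_0$ is $i$;
  \item[(d)] some component of $X'$ has $v_0$, $v_3$, $v_6$ and $v_{11}$
   in its closure.
 \end{itemize}
 A \emph{cromulent surface} is a precromulent surface together with a
 cromulent labelling.  \emph{Isomorphisms} are required to be conformal
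 and $G$-equivariant, and \emph{cromulent isomorphisms} must also respect
 the labels.
\end{definition}

For $a\in(0,1)$, let $PX(a)$ be the compact Riemann surface of the curve
\[ w^2=r_a(z)=z(a^2-z^2)(a^{-2}-z^2), \]
with $G$ acting by
\begin{equation}\label{eq-P}
 \lm(w,z)=(iw,-z) \qquad
 \mu(w,z)=(-w/z^3,1/z) \qquad
 \nu(w,z)=(\ov{w},\ov{z}).
\end{equation}
These surfaces form the \emph{projective family}.

For $b\in(0,1)$, put $c=\sqrt{1+b^2}$ and define maps of $\Dl$ by
\begin{gather*}
 \lm(z)=iz \qquad
 \mu(z)=\frac{cz-b^2-i}{(b^2-i)z-c} \qquad
 \nu(z)=\ov{z} \\
 \bt_0(z)=\frac{cz+1}{z+c} \qquad
 \bt_1(z)=\frac{c^3z-2b^2-ic^2}{(ic^2-2b^2)z+c^3} \qquad
 \bt_{k+2}=\lm\bt_k\lm^{-1}\quad(k\in\Z/8).
\end{gather*}
Let $\Pi$ be the group generated by the maps $\bt_k$, and put
$HX(b)=\Dl/\Pi$.  We will see that this is a Riemann surface on which
$\lm$, $\mu$ and $\nu$ induce an action of $G$.  These surfaces form the
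\emph{hyperbolic family}.

\begin{theorem}[Strickland]\label{thm-main}
 All the surfaces $PX(a)$ and $HX(b)$ are precromulent.  Moreover:
 \begin{itemize}
  \item[(1)] Each precromulent surface has exactly two cromulent
   labellings, and $\lm^2$ interchanges them.
  \item[(2)] Two isomorphic precromulent surfaces admit exactly two
   isomorphisms, of the form $\phi$ and $\lm^2\phi$.  For any choice of
   cromulent labellings, exactly one of these is cromulent.
  \item[(3)] Each precromulent surface is isomorphic to $PX(a)$ for
   exactly one $a\in(0,1)$, and to $HX(b)$ for exactly one $b\in(0,1)$.
 \end{itemize}
\end{theorem}

In particular, both families are \emph{universal}: every cromulent surface
has a unique cromulent isomorphism to a unique member of each.  This is
the content of Theorems~3.7.1, 3.7.2 and~4.5.1 of~\cite{St} and the
accompanying results on labellings and automorphisms.  We will not discuss
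the embedded family or the numerical work in that monograph.

The proof in~\cite{St} constructs nine parametrised curves on each
surface, reads off the labellings from nets, analyses $\Pi$ using small
cancellation theory and the side pairings of a dodecagon, and lifts the
nine curves and fourteen points to $\Dl$.  Many of the identities involved
are verified with Maple.  We will instead generate $G$ by the four
reflections
\[ \nu,\qquad \lm^2\nu,\qquad \mu\nu,\qquad \lm\nu, \]
and work throughout with the one quadrilateral whose sides they fix.  The
existence of this quadrilateral implies all the axioms and determines the
labellings (Section~\ref{sec-general}).  In $PX(a)$ it is a quarter of a
disc (Section~\ref{sec-P}).  Its lift to $\Dl$ has three right angles,
which leaves only the parameter $b$, and $\Pi$ is the kernel of the map
from the resulting reflection group to $G$ (Section~\ref{sec-H}).  The
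only substantial calculation is with $2\times 2$ matrices, in
Lemma~\ref{lem-identities}.

Several of the ingredients are known.  The quadrilateral is the
fundamental domain $F_{16}$ of~\cite{St}.  From the same source we take
the normalisation of the function $z$ in Section~\ref{sec-P-universal},
the notation for reflections of $\Dl$, and the degree argument in
Section~\ref{sec-H-universal}.  Equations for genus two curves with extra
symmetry go back to Bolza~\cite{Bo}; for real curves see Cirre~\cite{Ci}.
The abstract reflection group and its homomorphism to $G$ are the genus two
case of a pair found by Bujalance, Costa and
Izquierdo~\cite[Section~4]{BCI}.  Buser and Silhol~\cite{BS} relate
Fuchsian groups to equations of real hyperelliptic curves, and Leli\`evre
and Silhol~\cite[Section~1]{LS} use quadrilaterals with three right
angles, whose sides are geodesic because reflections fix them.  Our
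contribution is to reduce Theorem~\ref{thm-main} to this picture, by means
of Propositions~\ref{prop-chamber} and~\ref{prop-kernel}.

No result from those papers is assumed.  We use covering space theory and
basic facts about Riemann surfaces (the Riemann--Hurwitz formula, the
equation of a double cover of $\C_\infty$, and the uniformization theorem;
see~\cite{FK}), together with Poincar\'e's theorem on reflection polygons,
which is stated as Theorem~\ref{thm-poincare}.

\section{General theory of precromulent surfaces}
\label{sec-general}

\subsection{Chambers}

Consider a square with corners named and sides marked as follows.
\begin{center}
 \begin{tikzpicture}[scale=2]
  \draw (0,0) rectangle (1,1);
  \fill (0,0) circle(0.02) node[anchor=north east] {$v_0$};
  \fill (1,0) circle(0.02) node[anchor=north west] {$v_{11}$};
  \fill (1,1) circle(0.02) node[anchor=south west] {$v_3$};
  \fill (0,1) circle(0.02) node[anchor=south east] {$v_6$};
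  \draw (0.5,0) node[anchor=north] {$\nu$};
  \draw (1,0.5) node[anchor=west]  {$\lm^2\nu$};
  \draw (0.5,1) node[anchor=south] {$\mu\nu$};
  \draw (0,0.5) node[anchor=east]  {$\lm\nu$};
 \end{tikzpicture}
\end{center}
The marks are involutions outside $D_8$, and they generate $G$.  Let $S_j$
be the subgroup generated by the two marks that meet at $v_j$.  These
subgroups are as follows:
\[ \renewcommand{\arraystretch}{1.3}
 \begin{array}{|c|c|c|c|c|} \hline
  j & 0 & 11 & 3 & 6 \\ \hline
  S_j & \ip{\lm\nu,\nu} & \ip{\nu,\lm^2\nu} &
        \ip{\lm^2\nu,\mu\nu} & \ip{\mu\nu,\lm\nu} \\ \hline
  |S_j| & 8 & 4 & 4 & 4 \\ \hline
  S_j\cap D_8 & \ip{\lm} & \ip{\lm^2} & \ip{\lm^2\mu} & \ip{\lm\mu} \\ \hline
 \end{array}
\]
The last row shows that no two of them are conjugate.  The points
$0,11,3,6$ represent the four orbits of $V^*$, which have sizes $2,4,4,4$.
As $S_j$ fixes $j$, it must be the full stabiliser of $j$.

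\begin{definition}\label{defn-chamber}
 Let $X$ be a compact Riemann surface with an action of $G$ satisfying
 Definition~\ref{defn-cromulent}(a).  A \emph{chamber} is a homeomorphic
 copy $F\subset X$ of the above square such that
 \begin{itemize}
  \item[(i)] each $G$-orbit meets $F$ exactly once;
  \item[(ii)] the stabiliser of each $x\in F$ is generated by the marks of
   the sides containing $x$;
  \item[(iii)] the derivative of $\lm$ at $v_0$ is $i$.
 \end{itemize}
\end{definition}

\subsection{Labellings}

\begin{proposition}\label{prop-chamber}
 If $X$ has a chamber $F$, then $X$ is precromulent.  It has exactly two
 cromulent labellings: one extends the naming of the corners of $F$, and
 the other is the image of this under $\lm^2$.
\end{proposition}
\begin{proof}
 By~(i) and~(ii), the set $V$ consists of the orbits of the corners, and
 $v_j$ has stabiliser $S_j$.  The naming of the corners therefore extends
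 uniquely to an equivariant bijection $V^*\to V$.  The translates of $F$
 give a cell structure on $X$ with $14$ vertices, $4\cdot 8=32$ edges and
 $16$ faces.  Thus $\chi(X)=-2$, and $X$ is precromulent.

 Let $F^\circ$ be $F$ with its sides removed.  The sixteen sets
 $gF^\circ=gF\cap X'$ partition $X'$, and they are connected and closed in
 $X'$.  They are therefore its components, and their closures are the sets
 $gF$.  It follows that our labelling is cromulent.  As $\lm^2$ is central
 and conformal, it carries this to another cromulent labelling, which is
 different because $\lm^2v_3=v_5$.

 Now let $(v'_j)$ be any cromulent labelling, and choose $g$ so that $gF$
 contains $v'_j$ for $j=0,11,3,6$.  Each of these points has the form
 $gv_k$ for a corner $v_k$, so $S_j=gS_kg^{-1}$, which forces $k=j$.
 Taking $j=3$ and $j=6$, we see that $g$ commutes with $\lm^2\mu$ and
 $\lm\mu$.  These generate $D_8$, so $g$ is central in $G$.  If $g$ were
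 anticonformal, then $\lm$ would have derivative $-i$ at $v'_0=gv_0$,
 contrary to~(c).  Hence $g\in\{1,\lm^2\}$, and equivariance gives
 $v'_j=gv_j$ for all $j$.
\end{proof}

\section{The projective family}
\label{sec-P}

\subsection{Fundamental domains}

The polynomial $r_a$ is real and satisfies
\begin{equation}\label{eq-r}
 r_a(-z)=-r_a(z) \qquad\qquad z^6r_a(1/z)=r_a(z).
\end{equation}
The maps~\eqref{eq-P} therefore preserve $PX(a)$, and substitution shows
that they satisfy the relations of $G$.

\begin{remark}
 These are the affine formulae in~\cite[Section~3.1]{St}.  The homogeneous
 formula printed there for $\mu$ differs by the sign of $w$; it is the
 affine version that agrees with the labelled points.
\end{remark}

\begin{proposition}\label{prop-P-chamber}
 The surface $PX(a)$ has a chamber.
\end{proposition}
\begin{proof}
 Put $Z=\{z : |z|\leq 1,\ \Re z\geq 0,\ \Im z\geq 0\}$.  The group
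 $G/\ip{\lm^2}$ has order eight, and it acts on the $z$-sphere through the
 reflections $\ov{z}$, $-\ov{z}$ and $1/\ov{z}$.  Under stereographic
 projection these are the reflections in the coordinate planes, and $Z$ is
 an octant.  Thus, each orbit meets $Z$ exactly once, and the stabiliser
 of a point of $Z$ is generated by those of the three reflections that fix
 it.

 For $z\in Z$, both $a^2-z^2$ and $a^{-2}-z^2$ lie in the closed lower
 half-plane, so we have a continuous function
 \[ s(z)=\sqrt{z}\,\sqrt{a^2-z^2}\,\sqrt{a^{-2}-z^2}, \]
 where the first root has argument in $[0,\pi/4]$ and the others in
 $[-\pi/2,0]$.  Let $F=\{(s(z),z) : z\in Z\}$, with corners
 $v_0,v_{11},v_3,v_6$ lying over $0,a,1,i$.  As $\lm^2$ exchanges the two
 sheets, condition~(i) holds.  As $w$ is a local parameter at $v_0=(0,0)$,
 condition~(iii) holds.

 Next, each side is fixed by its mark, as the following table shows.  (In
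 the third row we use $r_a(z)/z^3=z^2+z^{-2}-a^2-a^{-2}<0$ for $|z|=1$.)
 \[ \renewcommand{\arraystretch}{1.3}
  \begin{array}{|c|c|l|} \hline
   \text{side} & w^2 & \text{action of the mark} \\ \hline
   {[0,a]} & |w|^2 & \nu(w,z)=(\ov{w},\ov{z}) \\ \hline
   {[a,1]} & -|w|^2 & \lm^2\nu(w,z)=(-\ov{w},\ov{z}) \\ \hline
   |z|=1 & -z^3|w|^2 & \mu\nu(w,z)=(-\ov{w}/\ov{z}^3,1/\ov{z}) \\ \hline
   {[0,i]} & i|w|^2 & \lm\nu(w,z)=(i\ov{w},-\ov{z}) \\ \hline
  \end{array}
 \]
 Let $M$ be generated by the marks at a point $x\in F$.  Then $M$ fixes $x$
 and maps onto the stabiliser of $z(x)$ in $G/\ip{\lm^2}$, so
 $M\leq\stab_G(x)\leq M\ip{\lm^2}$.  The only points of $F$ fixed by
 $\lm^2$ are $v_0$ and $v_{11}$, and there $\lm^2\in M$.  Thus
 $\stab_G(x)=M$ in all cases, which is~(ii).
\end{proof}

The corners are $(0,0)$, $(0,a)$, $(-i(a^{-1}-a),1)$ and
$(e^{i\pi/4}(a^{-1}+a),i)$, so the resulting labelling is the one used
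in~\cite{St}.

\subsection{The projective family is universal}
\label{sec-P-universal}

\begin{theorem}\label{thm-P}
 A precromulent surface $X$ is isomorphic to $PX(a)$ for exactly one
 $a\in(0,1)$, and its only automorphisms are $1$ and $\lm^2$.
\end{theorem}
\begin{proof}
 Choose any labelling $(u_j)$.  The map $\lm$ has order four, so its
 derivatives at its two fixed points $u_0,u_1$ lie in $\{i,-i\}$.  They are
 inverse to each other, because $\mu$ exchanges the points and conjugates
 $\lm$ to $\lm^{-1}$.  After swapping these two labels if necessary, the
 derivative at $u_0$ is $i$.

 The involution $\lm^2$ has the six fixed points
 $u_0,u_1,u_{10},\dotsc,u_{13}$, so $X/\ip{\lm^2}$ is a sphere by
 Riemann--Hurwitz.  The fixed set of $\lm^2\mu$ is the $\lm^2$-orbit
 $\{u_3,u_5\}$.  Let $z$ be the conformal coordinate on $X/\ip{\lm^2}$ with
 \[ z(u_0)=0 \qquad z(u_1)=\infty \qquad z(u_3)=z(u_5)=1. \]
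 These conditions depend only on the action of $G$, so $z$ is preserved by
 all isomorphisms.  In particular, the only automorphisms of $X$ are $1$
 and $\lm^2$.

 On this sphere, $\lm$ induces an involution which fixes $0$ and $\infty$
 and moves $1$.  The map $\mu$ exchanges $0$ and $\infty$ and fixes $1$,
 while $\nu$ is anticonformal and fixes all three.  Hence
 \[ z\circ\lm=-z \qquad z\circ\mu=1/z \qquad z\circ\nu=\ov{z}. \]
 The four branch values $z(u_{10}),\dotsc,z(u_{13})$ are distinct and are
 fixed by $\nu$, and they form a single orbit.  They are therefore
 $\pm a^{\pm 1}$ for a unique $a\in(0,1)$.  This number is an isomorphism
 invariant of $X$.  For $PX(a)$ our function $z$ is the given coordinate,
 so the invariant is $a$.  This proves uniqueness.

 As $z$ has degree two and is branched over $\infty$ and the roots of
 $r_a$, there is a meromorphic function $w$ such that $(w,z)$ identifies
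 $X$ with the Riemann surface of $w^2=r_a(z)$
 (see~\cite[Section~III.7]{FK}).  From~\eqref{eq-r} we get
 \[ w\circ\lm=\pm iw \qquad w\circ\mu=\pm w/z^3 \qquad
    w\circ\nu=\pm\ov{w},
 \]
 with constant signs.  The first sign is $+$, because $w$ is a local
 parameter at $u_0$.  At $u_3$ we have $z=1$ and $w^2=r_a(1)<0$, and both
 $\mu$ and $\nu$ send $u_3$ to $u_5$, where $w$ has the opposite value.
 The other two signs are thus $-$ and $+$, in agreement with~\eqref{eq-P}.
\end{proof}

\begin{corollary}\label{cor-labels}
 Every precromulent surface has a chamber, and parts~(1) and~(2) of
 Theorem~\ref{thm-main} hold.
\end{corollary}
\begin{proof}
 Theorem~\ref{thm-P} and Proposition~\ref{prop-P-chamber} supply the
 chamber, and Proposition~\ref{prop-chamber} then gives~(1).  If $\phi$ is
 one isomorphism, then Theorem~\ref{thm-P} shows that $\lm^2\phi$ is the
 only other.  By~(1), these two maps send a given cromulent labelling of
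 the source to the two cromulent labellings of the target, which
 gives~(2).
\end{proof}

\section{The hyperbolic family}
\label{sec-H}

\subsection{The reflection group}

The anticonformal involutions of $\Dl$ are the reflections in hyperbolic
geodesics.  A geodesic that misses $0$ is an arc $\Xi_m$ of a circle
$|z|^2+1=2\Re(\ov{m}z)$, with centre $m$ satisfying $|m|>1$.  The
corresponding reflection is
\[ \xi_m(z)=\frac{m\ov{z}-1}{\ov{z}-\ov{m}}. \]
The geodesic $\Xi_m$ is perpendicular to a diameter exactly when $m$ lies
on the line of that diameter.  As its squared radius is $|m|^2-1$, it is
perpendicular to $\Xi_n$ exactly when $\Re(\ov{m}n)=1$.

We will use the following classical result (see~\cite[Theorem~6.4.3]{Da}).

\begin{theorem}[Poincar\'e]\label{thm-poincare}
 Let $Q\subset\Dl$ be a compact convex geodesic polygon whose angles have
 the form $\pi/n$ with $n\geq 2$ an integer.  Let $W$ be generated by the
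 reflections $r$ in the sides.  Then $W$ acts properly discontinuously,
 and it is presented by the relations $r^2=1$, together with $(rr')^n=1$
 for each pair of sides meeting at angle $\pi/n$.  Each orbit meets $Q$
 exactly once, and the stabiliser of $x\in Q$ is generated by the
 reflections in the sides containing $x$.
\end{theorem}

Fix $b\in(0,1)$, so that $1<c^2<2$, and put
\[ p=\xi_c \qquad\qquad q=\xi_{(1+i)/c}. \]
In the Klein coordinates $x+iy=2z/(1+|z|^2)$, the reflections $\nu$, $p$,
$q$ and $\lm\nu$ fix the lines $y=0$, $x=1/c$, $x+y=c$ and $y=x$.  These
bound the convex quadrilateral
\[ Q=\{0\leq y\leq x\leq 1/c,\ x+y\leq c\}, \]
whose vertices $(0,0)$, $(1/c,0)$, $(1/c,b^2/c)$ and $(c/2,c/2)$ all lie
in the open unit disc.  The angle at $0$ is $\pi/4$, and the criteria
above show that the other three angles are $\pi/2$.

Let $W=\ip{\nu,p,q,\lm\nu}$.  By Theorem~\ref{thm-poincare}, there is a
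surjective homomorphism $\rho\colon W\to G$ with
\[ \rho(\nu)=\nu \qquad \rho(p)=\lm^2\nu \qquad
   \rho(q)=\mu\nu \qquad \rho(\lm\nu)=\lm\nu.
\]
It sends the reflections in the sides of $Q$ to the marks on our square,
and $\rho(\lm)=\lm$.

\subsection{The group \texorpdfstring{$\Pi$}{Pi}}

For $k\in\Z/4$ we put $q_k=\lm^kq\lm^{-k}=\xi_{i^k(1+i)/c}$.

\begin{lemma}\label{lem-identities}
 We have
 \[ \bt_0=p\lm^2\nu \qquad\qquad
    \bt_2\bt_1=q_1q_0 \qquad\qquad
    \mu=q\lm p\lm^{-1}.
 \]
 In particular, $\mu$ lies in $W$ and $\rho(\mu)=\mu$.
\end{lemma}
\begin{proof}
 The first identity says that $\bt_0(z)=\xi_c(-\ov{z})$, which is
 immediate.  For the others, note that the M\"obius map $\xi_m\xi_n$ has
 matrix
 \[ M(m,n)=\begin{bmatrix} m\ov{n}-1 & n-m \\
                           \ov{n}-\ov{m} & \ov{m}n-1 \end{bmatrix}.
 \]
 Using $c^4-c^2=b^2c^2$, we find that $\bt_2\bt_1$ has matrix
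 \[ \begin{bmatrix} c & i \\ -i & c \end{bmatrix}
    \begin{bmatrix} c^3 & -2b^2-ic^2 \\ ic^2-2b^2 & c^3 \end{bmatrix}
    = b^2\begin{bmatrix} c^2-2i & -2c \\ -2c & c^2+2i \end{bmatrix}
    = -b^2c^2\,M\Bigl(\frac{i-1}{c},\frac{1+i}{c}\Bigr).
 \]
 Finally, $\lm p\lm^{-1}=\xi_{ic}$ and
 \[ ic\,M\Bigl(\frac{1+i}{c},ic\Bigr)
    =\begin{bmatrix} c & -b^2-i \\ b^2-i & -c \end{bmatrix},
 \]
 which is the matrix of $\mu$.  It follows that
 $\rho(\mu)=\mu\nu\cdot\lm^3\nu\lm^{-1}=\mu$.
\end{proof}

\begin{proposition}\label{prop-kernel}
 The group $\Pi$ is the kernel of $\rho$.
\end{proposition}
\begin{proof}
 Conjugating the second identity by powers of $\lm$ gives
 $\bt_{2k+2}\bt_{2k+1}=q_{k+1}q_k$.  Thus $\Pi$ is generated by the
 elements $\bt_{2k}$ and all the products $q_jq_k$.  As $\rho(\bt_0)=1$ and
 $\rho(q_k)=\mu\nu$ for all $k$, we have $\Pi\leq\ker(\rho)$.

 We claim that $\Pi$ is normal in $W$.  Since $p=\bt_0\lm^2\nu$, it is
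 enough to consider conjugation by $\lm$, $\nu$ and $q_0$.  The first two
 permute the elements $\bt_{2k}$, and also the elements $q_k$; indeed
 $\nu\bt_{2k}\nu=\bt_{-2k}$ and $\nu q_k\nu=q_{-1-k}$.  For the third, we
 have $q_0(q_jq_k)q_0=(q_0q_j)(q_kq_0)\in\Pi$.  Moreover, $q_0$ commutes
 with $p$, and $\lm^2\nu$ conjugates $q_0$ to $q_1$, so
 \[ q_0\bt_0q_0=p\,q_0\,\lm^2\nu\,q_0=\bt_0\,q_1q_0\in\Pi. \]
 Conjugating this by $\lm^k$ and then by $q_0q_k\in\Pi$, we obtain
 $q_0\bt_{2k}q_0\in\Pi$.  This proves the claim.

 The quotient $W/\Pi$ is generated by the images of $q$ and of the group
 $\ip{\lm,\nu}$ of order eight.  All the $q_k$ have the same image, which
 is therefore central.  Hence $|W/\Pi|\leq 16=|G|$, and $\Pi=\ker(\rho)$.
\end{proof}

\begin{corollary}\label{cor-H-chamber}
 The group $\Pi$ acts freely on $\Dl$, and $HX(b)$ is a precromulent
 surface in which the image of $Q$ is a chamber.
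\end{corollary}
\begin{proof}
 The stabilisers in $W$ of the corners of $Q$ have orders $8,4,4,4$, and
 $\rho$ maps them onto the groups $S_j$ of the same orders.  Every point
 stabiliser is conjugate to a subgroup of one of these, so it meets
 $\Pi=\ker(\rho)$ trivially.  Thus $HX(b)$ is a compact Riemann surface
 with an action of $W/\Pi=G$.  By Lemma~\ref{lem-identities}, this is the
 action induced by the maps $\lm$, $\mu$ and $\nu$ in the Introduction.
 Conditions~(i) and~(ii) for a chamber are the last two assertions of
 Theorem~\ref{thm-poincare}, and~(iii) holds because $\lm(z)=iz$.  Now
 apply Proposition~\ref{prop-chamber}.
\end{proof}

In the coordinate $z$, the corners of $Q$ are $0$, $c-b$,
$(c-b\sqrt{1-b^2})/(1-ib^2)$ and $e^{i\pi/4}(\sqrt{2}-\sqrt{1-b^2})/c$, so
again the labelling is the one used in~\cite{St}.

\begin{remark}
 In~\cite{St}, the group $\Pi$ is defined abstractly, by the relations
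 $\bt_{k+4}=\bt_k^{-1}$ and $\bt_0\bt_1\dotsb\bt_7=1$.  This makes no
 difference to $HX(b)$, but we can easily recover that presentation.
 Conjugation by $\lm^2$ negates the off-diagonal entries in the matrices of
 $\bt_0$ and $\bt_1$, and so inverts these maps.  We also have
 \[ \bt_0\bt_7\dotsb\bt_2\bt_1=(q_0q_3)(q_3q_2)(q_2q_1)(q_1q_0)=1, \]
 and the inverse of this word is a cyclic permutation of
 $\bt_0\bt_1\dotsb\bt_7$.  The abstract group thus maps onto $\Pi$.  Both
 are fundamental groups of closed orientable surfaces of genus two (the
 former comes from an octagon with opposite sides identified).  The map is
 therefore injective, by Mal'cev's theorem~\cite{Ma} that a surjective
 endomorphism of a finitely generated linear group is an automorphism.
\end{remark}

\subsection{The hyperbolic family is universal}
\label{sec-H-universal}

Only the following statement remains to be proved in
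Theorem~\ref{thm-main}.

\begin{theorem}
 A precromulent surface $X$ is isomorphic to $HX(b)$ for exactly one
 $b\in(0,1)$.
\end{theorem}
\begin{proof}
 By Corollary~\ref{cor-labels}, there is a chamber $F\subset X$.  Choose a
 holomorphic universal covering $\pi\colon\Dl\to X$ with $\pi(0)=v_0$.  The
 maps $\lm$ and $\nu$ of $X$ have unique lifts fixing $0$.  The first is
 $z\mapsto iz$, and after composing $\pi$ with a rotation we may assume
 that the second is $z\mapsto\ov{z}$.

 As $F$ is simply connected, it lifts to a square in $\Dl$ with one corner
 at $0$.  For each side of this square, take the lift of its mark that
 fixes one point of the side.  By uniqueness of path lifting, it fixes the
 whole side.  It is anticonformal, and its square is a deck transformation
 with a fixed point, so it is a reflection.  The two sides at $0$ give
 $\nu$ and $\lm\nu$.  Let $p'$ and $q'$ be the reflections obtained from
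 the marks $\lm^2\nu$ and $\mu\nu$.

 At each corner other than $0$, the two marks are distinct and commute.
 The two reflections are therefore distinct, and their commutator is a deck
 transformation fixing the corner, so it is trivial.  Their mirrors thus
 cross at right angles at that corner.  In particular, the mirror of $p'$
 crosses the real diameter perpendicularly away from $0$, and the mirror of
 $q'$ does the same to the diameter fixed by $\lm\nu$.  It follows that
 \[ p'=\xi_c \qquad\qquad q'=\xi_{(1+i)/d} \]
 for real numbers $c$ and $d$ with $|c|>1$ and $0<|d|<\sqrt{2}$.  The third
 right angle gives $c/d=1$.  Replacing $\pi(z)$ by $\pi(-z)$ if necessary,
 we may assume that $c>0$.  Then $c=\sqrt{1+b^2}$ for some $b\in(0,1)$, and
 $p'$ and $q'$ are the reflections $p$ and $q$ associated with $b$.

 We now have $\pi\gamma=\rho(\gamma)\pi$ for the four generators $\gamma$
 of $W$, and hence for all $\gamma\in W$.  By
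 Proposition~\ref{prop-kernel}, $\pi$ induces a nonconstant equivariant
 holomorphic map $HX(b)\to X$.  Both surfaces have genus two, so
 Riemann--Hurwitz shows that this is an isomorphism.

 For uniqueness, consider an isomorphism $HX(b)\to HX(b')$.  On each
 surface, the image of $0$ is the only fixed point of $\lm$ with derivative
 $i$, so our isomorphism lifts to a rotation of $\Dl$.  This commutes with
 $\nu$, and so is $z\mapsto\pm z$.  It therefore preserves the smallest
 modulus of a nonzero real point lying over $V$.  The real side of $Q$ is
 $[0,c-b]$, and only its endpoints lie over $V$; the same holds for its
 image under $\lm^2$.  The smallest modulus is thus $\sqrt{1+b^2}-b$.  As
 this is a strictly decreasing function of $b$, we have $b=b'$.
\end{proof}

\end{document}
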